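\documentclass[a4paper,11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}

\title[Spherical inversion for $AG_2$]{Spherical inversion for the configuration $AG_2$ and the exceptional small $K$-type of $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{33C67, 43A90, 22E45}
\keywords{small $K$-type, spherical transform, hypergeometric function, Calogero--Moser--Sutherland operator}

\newcommand{\fa}{\mathfrak a}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\Ss}{\varSigma_{\mathrm{short}}}
\newcommand{\Sl}{\varSigma_{\mathrm{long}}}
\newcommand{\Ga}{\varGamma}
\newcommand{\PW}{\mathrm{PW}}
\DeclareMathOperator*{\Res}{Res}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\calclayout
\allowdisplaybreaks[3]

\begin{document}
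\begin{abstract}
We extend the inversion formula of Oda and Shimeno for the exceptional small $K$-type of $G_2$ to two one-parameter families of root multiplicities, on the whole range where the weight function is locally integrable. We prove the Paley--Wiener theorem and determine the Plancherel measure, which has up to two atoms. We also express the spherical function as a sum of seven Heckman--Opdam hypergeometric functions.
\end{abstract}

\maketitle

\section{Introduction}

The zonal spherical functions of a Riemannian symmetric space $G/K$ can be deformed by letting the root multiplicities vary continuously. The result is the hypergeometric function of Heckman and Opdam (cf.\ \cite{Hec,Op3}). Opdam proved the inversion formula for the associated transform for nonnegative multiplicities \cite{Op1} and for negative ones \cite{Op2}. Honda, Oda, and Shimeno \cite{HOS} treated multiplicities of mixed sign in type $BC$.

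Oda and Shimeno \cite{OS1} reduced the spherical transform for a small $K$-type of a simple Lie group to this theory, with a single exception: a two-dimensional $K$-type $\pi_2$ of the split group of type $G_2$. They suggested that a new integrable system might lie behind it. In \cite{OS2} they computed the $c$-function for $\pi_2$ and derived an explicit inversion formula from a general theorem of Arthur. That argument needs the group, and it gives no formula for the spherical function in terms of known special functions.

In this paper we show that $\pi_2$ is the crossing point of two one-parameter families, and we carry out spherical inversion on both. Let $L$ be the Heckman--Opdam Laplacian of type $G_2$, with multiplicities $k_s$ and $k_l$ on the short and long roots. We study the operator
\[
L_2=L+\sum_{\beta\in\Ss^+}\frac{2}{\cosh^2(\beta/2)}
\qquad\text{for}\quad k_s=3k_l-1\quad\text{or}\quad k_s=2-3k_l .
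\]
At the common point $k_s=k_l=\frac12$ it is conjugate to the $\pi_2$-radial part of the Casimir operator. For every real $k$ on these two lines with a locally integrable weight function, we obtain a closed formula for the spherical function (Theorem~\ref{thm:eigen}), the inversion formula and the Paley--Wiener theorem (Theorem~\ref{thm:main}), and the Plancherel theorem (Corollary~\ref{cor:main}). The main theorem of \cite{OS2} is the case $k_s=k_l=\frac12$. Elsewhere there are spectra with no counterpart on the group: a series attached to the long roots, and up to two square integrable eigenfunctions, whose norms we compute. The two lines cannot be enlarged (Proposition~\ref{prop:rigid}).

After conjugation, $L_2$ is the Calogero--Moser--Sutherland Hamiltonian of the configuration $AG_2$, which was found by Fairley and Feigin (see \cite{FV1}, where $m=-k_l$). Feigin and Vrabec \cite{FV1} proved its integrability for all $m$ by constructing a third order differential operator that carries eigenfunctions of a Hamiltonian of type $G_2$ to eigenfunctions of type $AG_2$. For positive integers $m$ they studied the Baker--Akhiezer function and its bispectrality \cite{FV2}. These results are algebraic. As far as we know, the spectral decomposition was available only at the point treated in \cite{OS2} and in the degenerate cases $k_l=0,1$, where the potential is of type $A_2$.

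We do not use the operator of \cite{FV1}. We relate $L_2$ to $L$ by two difference operators in the spectral parameter, starting from the difference equation for the hypergeometric function due to Chalykh \cite{Ch} and van Diejen and Emsiz \cite{vDE}. The contour shift is modelled on \cite{OS2}, and the use of shift operators for negative multiplicities follows \cite{Op2,HOS}.

Section~2 collects what we need on Harish-Chandra series and on the hypergeometric Fourier transform of type $G_2$. In Section~3 we construct the spherical functions for $L_2$, prove the inversion formula, and then return to the group.

\section{Hypergeometric functions of type $G_2$}

\subsection{Notation}
Let $\mathbb N=\{0,1,2,\dots\}$. Let $\fa$ be a Euclidean plane and $\varSigma=\Ss\cup\Sl\subset\fa^*$ a root system of type $G_2$ whose short roots have length $2$. Fix simple roots $\alpha_1$ (short) and $\alpha_2$ (long). We denote by $\varSigma^+$ the positive system, by $\fa_+$ and $\fa_+^*$ the positive chambers, by $s_1,s_2$ the simple reflections, and by $W$ the Weyl group. Note that $-1\in W$. Put $Q=\mathbb Z\varSigma$ and $Q_+=\mathbb N\varSigma^+$. The highest short root $\theta=2\alpha_1+\alpha_2$ is half the sum of $\Ss^+$.

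Write $\lambda_\alpha=\langle\lambda,\alpha^\vee\rangle$. If $(\lambda_{\alpha_1},\lambda_{\alpha_2})=(u,v)$, then the values of $\lambda_\alpha$ are
\[
u,\ u+3v,\ 2u+3v\ \text{ on }\Ss^+,\qquad v,\ u+v,\ u+2v\ \text{ on }\Sl^+ .
\]
We use the measures $dH=d\alpha_1\,d\alpha_2$ on $\fa$ and $d\lambda=(2\pi\ii)^{-2}du\,dv$ on the translates of $\ii\fa^*$. They are dual for the Euclidean Fourier transform.

For $k=(k_s,k_l)\in\mathbb R^2$ let $k_\alpha$ be $k_s$ on $\Ss$ and $k_l$ on $\Sl$. Define
\begin{gather*}
\rho=\tfrac12\sum_{\alpha\in\varSigma^+}k_\alpha\alpha,\qquad
\delta_k=\prod_{\alpha\in\varSigma^+}\bigl|2\sinh\tfrac\alpha2\bigr|^{2k_\alpha},\qquad
M=\prod_{\beta\in\Ss^+}2\cosh\tfrac\beta2=2+\sum_{\nu\in\Ss}e^\nu,\\
L=\Delta+\sum_{\alpha\in\varSigma^+}k_\alpha\coth\tfrac\alpha2\,\partial_\alpha+\langle\rho,\rho\rangle,\qquad
L_b=L+\sum_{\beta\in\Ss^+}\frac b{\cosh^2(\beta/2)}\quad(b\in\mathbb R),
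\end{gather*}
where $\Delta$ is the Laplacian of $\fa$. The function $\delta_k$ is locally integrable if and only if
\begin{equation}\label{eq:int}
k_s>-\tfrac12,\qquad k_l>-\tfrac12,\qquad k_s+k_l>-\tfrac13 .
\end{equation}

Let $C_R^\infty(\fa)^W$ be the space of the $W$-invariant smooth functions supported in $\|H\|\le R$. Let $\PW_R$ be the space of the $W$-invariant entire functions $g$ on $\fa_{\mathbb C}^*$ such that $(1+\|\lambda\|)^ne^{-R\|\operatorname{Re}\lambda\|}g(\lambda)$ is bounded for every $n$. Put $\PW=\bigcup_{R>0}\PW_R$.

\subsection{Harish-Chandra series}\label{subsec:series}
By \cite[Theorem~2.1.1]{Hec} we have $\delta_k^{1/2}\circ L_b\circ\delta_k^{-1/2}=\Delta-U$ on $\fa_+$, where
\begin{equation}\label{eq:U}
U=\sum_{\alpha\in\varSigma^+}\frac{k_\alpha(k_\alpha-1)\|\alpha\|^2}{4\sinh^2(\alpha/2)}
-\sum_{\beta\in\Ss^+}\frac b{\cosh^2(\beta/2)}
=\sum_{\gamma\in Q_+\setminus\{0\}}U_\gamma e^{-\gamma}.
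\end{equation}
A series $\delta_k^{-1/2}\sum_{\gamma\in Q_+}E_\gamma(\lambda)e^{\lambda-\gamma}$ with $E_0=1$ is an eigenfunction of $L_b$ with eigenvalue $\langle\lambda,\lambda\rangle$ if and only if
\begin{equation}\label{eq:rec}
\langle\gamma-2\lambda,\gamma\rangle E_\gamma=\sum_{\gamma'\ne0}U_{\gamma'}E_{\gamma-\gamma'} .
\end{equation}
This determines the series when $\lambda$ lies on none of the lines
\[
\sigma_\gamma=\{\lambda\mid\langle\gamma-2\lambda,\gamma\rangle=0\}\qquad(\gamma\in Q_+\setminus\{0\}).
\]
We denote the series by $\Phi_\lambda$ if $b=0$ and by $\Psi_\lambda$ if $b=2$.

Consider the convex set
\[
\Omega=\{\xi\in\fa^*\mid 2\langle\xi,\gamma\rangle\le\tfrac9{10}\|\gamma\|^2\text{ for all }\gamma\in Q_+\}\supset-\overline{\fa_+^*}.
\]
Let $\lambda$ range over $\Omega+\ii\fa^*$, or over a compact set that meets no $\sigma_\gamma$. Then $|\langle\gamma-2\lambda,\gamma\rangle|\ge\varepsilon\|\gamma\|^2$ for some $\varepsilon>0$. For $H_0\in\fa_+$ the sum $\sum|U_\gamma|e^{-\gamma(H_0)}$ is finite, so the usual induction on \eqref{eq:rec} (cf.\ \cite[Ch.~IV, \S5]{Hel}) gives
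\begin{equation}\label{eq:est}
|E_\gamma(\lambda)|\le C_{H_0}e^{\gamma(H_0)},
\end{equation}
uniformly in $\lambda$ and locally uniformly in $k$. Hence the series converges on $\fa_+$, is holomorphic in $\lambda$, and is continuous in $(\lambda,k)$. Its derivatives in $H$ grow polynomially in $\lambda$ when $\operatorname{Re}\lambda$ stays in a compact subset of $\Omega$.

\subsection{Heckman--Opdam hypergeometric function}
We recall some facts from \cite{Hec,Op3}. Assume \eqref{eq:int} and put
\[
N=N(k)=\frac{\Ga(k_s)\Ga(k_l)\Ga(k_s+k_l)}{\Ga(2k_s)\Ga(2k_l)\Ga(3k_s+3k_l)}>0,\qquad
c_0(\lambda)=\frac1N\prod_{\alpha\in\varSigma^+}\frac{\Ga(\lambda_\alpha)}{\Ga(\lambda_\alpha+k_\alpha)} .
\]
Here $N$ is the value of the last product at $\lambda=\rho$, and removable singularities in $k$ are filled in by continuity. The hypergeometric function
\[
F_\lambda=\sum_{w\in W}c_0(w\lambda)\Phi_{w\lambda}
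\]
extends to an analytic function of $(\lambda,k,H)$ for $\lambda\in\fa_{\mathbb C}^*$ and $H\in\fa$. It is $W$-invariant in $\lambda$ and in $H$, and it satisfies $LF_\lambda=\langle\lambda,\lambda\rangle F_\lambda$, $F_\lambda(0)=1$, and $F_\rho=1$.

For $\nu\in\Ss$ let $\beta,\beta'$ be the short roots with $\nu+\beta+\beta'=0$, and write
\begin{equation}\label{eq:xyz}
(x,y,z)=(\lambda_\nu,\lambda_\beta,\lambda_{\beta'}).
\end{equation}
Thus $x+y+z=0$, and adding $\nu$ to $\lambda$ changes $(x,y,z)$ into $(x+2,y-1,z-1)$. With $S(t)=(t+k_s)/t$ and $\ell(t)=(t+3k_l)/t$, define
\[
V_\nu(\lambda)=S(x+1)S(x)S(-y)S(-z)\ell(x-y)\ell(x-z),\qquad V_0=8-\sum_{\nu\in\Ss}V_\nu .
\]
Note that $V_\theta(\lambda)=c_0(\lambda)/c_0(\lambda+\theta)$. Put $P=\Ss\cup\{0\}$. The quasi-minuscule case of \cite[Theorem~1]{vDE} (see also \cite{Ch}), continued analytically in $k$, reads
\begin{equation}\label{eq:pieri}
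MF_\lambda=\sum_{\nu\in P}V_\nu(\lambda)F_{\lambda+\nu}.
\end{equation}

\subsection{Hypergeometric Fourier transform}
For $f\in C_c^\infty(\fa)^W$, $g\in\PW$, and $H\in\fa_+$, define
\[
\mathcal F_kf(\lambda)=\int_{\fa_+}fF_\lambda\,\delta_k\,dH,\qquad
\mathcal J_kg(H)=\int_{\eta+\ii\fa^*}g(\lambda)\Phi_\lambda(H)c_0(-\lambda)^{-1}d\lambda .
\]
Throughout, $\eta\in\fa^*$ is a point with $\eta_{\alpha_1}$ and $\eta_{\alpha_2}$ sufficiently negative. The integral does not depend on it.

If $k_s,k_l\ge0$, then $\mathcal F_k:C_R^\infty(\fa)^W\to\PW_R$ is bijective and its inverse is given on $\fa_+$ by $\mathcal J_k$ (\cite[\S\S8--9]{Op1}). For the other multiplicities the following weaker statement will be enough.

\begin{lem}\label{lem:HO}
Assume \eqref{eq:int}.
\begin{enumerate}
\item Each derivative of $F_\lambda(H)$ in $H$ is bounded by a polynomial in $\|\lambda\|$ when $H$ and $\operatorname{Re}\lambda$ stay bounded.
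\item $\mathcal F_k$ maps $C_R^\infty(\fa)^W$ injectively into $\PW_R$.
\item If $f\in C_c^\infty(\fa)^W$, $g\in\PW$, and $f=\mathcal J_kg$ on $\fa_+$, then $\mathcal F_kf=g$.
\end{enumerate}
\end{lem}

\begin{proof}
Let a prime refer to the positive multiplicity $k'=(k_s+1,k_l+1)$. Let $\mathcal G^\pm$ be Opdam's raising and lowering shift operators between $k$ and $k'$, each multiplied by $N(k')/N(k)$. They are differential operators on $\fa_+$ which act continuously on $C^\infty(\fa)^W$, and
\begin{gather*}
\mathcal G^-F'_\lambda=F_\lambda,\qquad
\mathcal G^+\bigl(c_0(-\lambda)^{-1}\Phi_\lambda\bigr)=c_0'(-\lambda)^{-1}\Phi'_\lambda,\\
\int_\fa f\,(\mathcal G^-f_1)\,\delta_k\,dH=\int_\fa(\mathcal G^+f)\,f_1\,\delta_{k'}\,dH
\qquad(f\in C_c^\infty(\fa)^W,\ f_1\in C^\infty(\fa)^W)
\end{gather*}
(\cite[Ch.~3]{Hec}, \cite{Op3}; cf.\ \cite[\S2]{HOS}). The last identity, and likewise the symmetry of $L$, extend from positive $k$ to the region \eqref{eq:int} by analyticity. Now (1) follows from the same estimate for $k'$ (\cite[\S6]{Op1}). Moreover $\mathcal F_k=\mathcal F_{k'}\mathcal G^+$ and $\mathcal G^+\mathcal J_k=\mathcal J_{k'}$. This gives (3), and (2) apart from injectivity.

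The kernel of $\mathcal F_k$ is stable under $L$, and under multiplication by $M$ by \eqref{eq:pieri}. So it is stable under multiplication by
\[
\tfrac12[[L,M],M]=\|\operatorname{grad}M\|^2=4(M-2)^2-12(M-2)-48-4\sum_{\alpha\in\Sl}e^\alpha .
\]
This function and $M$ generate the algebra of the $W$-invariant linear combinations of $e^\gamma$ ($\gamma\in Q$). Since $F_\rho=1$, any $f$ in the kernel is orthogonal to this algebra. By the Stone--Weierstrass theorem, $f=0$.
\end{proof}

\section{The case of $AG_2$}

\subsection{Notation and preliminary results}
The points of the lines $(k_s-\frac12)^2=9(k_l-\frac12)^2$ that satisfy \eqref{eq:int} form the set $\mathcal K=\mathcal K_{\rm I}\cup\mathcal K_{\rm II}$, where
\[
\mathcal K_{\rm I}=\{k_s=3k_l-1,\ k_l>\tfrac16\},\qquad
\mathcal K_{\rm II}=\{k_s=2-3k_l,\ -\tfrac12<k_l<\tfrac56\}.
\]
Except in \S\ref{subsec:rigid} we assume $k\in\mathcal K$. Put $\kappa=k_s(k_s-1)$ and
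\[
h(t)=t(t-1)-\kappa=(t-k_s)(t+k_s-1)=h(1-t).
\]
The equation of the two lines is equivalent to the polynomial identity
\begin{equation}\label{eq:conic}
(t+3k_l)(t+3-3k_l)=h(t+2).
\end{equation}

For $\nu\in\Ss$ define
\[
r_\nu(\lambda)=\prod_{\substack{\gamma\in\Ss\\ \langle\gamma,\nu\rangle>0}}\frac{\lambda_\gamma+k_s-1}{\lambda_\gamma+k_s},\qquad
A_\nu(\lambda)=V_\nu(\lambda)r_\nu(\lambda),\qquad
B_\nu(\lambda)=\frac{V_\nu(\lambda)}{r_\nu(\lambda+\nu)} .
\]
In the notation \eqref{eq:xyz}, with $\tilde S(t)=(t+k_s-1)/t$, we have
\begin{align*}
A_\nu&=S(x+1)\tilde S(x)\tilde S(-y)\tilde S(-z)\,\ell(x-y)\ell(x-z),\\
B_\nu&=\frac{(x+k_s)(x+k_s+2)(y-k_s-1)(z-k_s-1)}{x(x+1)yz}\,\ell(x-y)\ell(x-z).
\end{align*}
Put $A_0=8-\sum_{\nu\ne0}A_\nu$ and $B_0=8-\sum_{\nu\neq0}B_\nu$, and define difference operators
\[
\mathcal Ag(\lambda)=\sum_{\nu\in P}A_\nu(\lambda)g(\lambda+\nu),\qquad
\mathcal Bg(\lambda)=\sum_{\nu\in P}B_\nu(\lambda)g(\lambda+\nu).
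\]
They commute with $W$, because $A_{w\nu}(w\lambda)=A_\nu(\lambda)$ and $B_{w\nu}(w\lambda)=B_\nu(\lambda)$.

\begin{lem}\label{lem:hol}
If $g$ is entire and $W$-invariant, then so are $\mathcal Ag$ and $\mathcal Bg$. There are $C$ and $n$, independent of $g$, such that
\[
|\mathcal Ag(\lambda)|+|\mathcal Bg(\lambda)|\le C(1+\|\lambda\|)^n\sup_{\|\xi\|\le3}|g(\lambda+\xi)| .
\]
In particular $\mathcal A$ and $\mathcal B$ preserve $\PW_R$.
\end{lem}

\begin{proof}
Write $\mathcal Ag=8g+\sum_{\nu\ne0}A_\nu\cdot(g(\cdot+\nu)-g)$. On the line $\lambda_\nu=-1$ the point $\lambda+\nu$ is the reflection of $\lambda$ in $\nu$, so the pole of $A_\nu$ there is cancelled. The remaining poles lie on the lines $\lambda_\alpha=0$ and are at most simple. A $W$-invariant function has no such pole. The same argument applies to $\mathcal B$. To get the estimate, clear denominators and use the inequality $|g_1(\lambda)|\le C_q\sup_{\|\xi\|\le1}|(qg_1)(\lambda+\xi)|$, valid for a fixed polynomial $q\neq0$ and all entire $g_1$.
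\end{proof}

\begin{lem}\label{lem:zero}
We have
\[
A_0=2\prod_{t\in\{x,y,z\}}\frac{t^2-(k_s-1)^2}{t^2-1},\qquad
V_0=2-\frac{2\kappa\,(xy+yz+zx+1+\kappa)^2}{(x^2-1)(y^2-1)(z^2-1)} .
\]
\end{lem}

\begin{proof}
In each formula both sides are $W$-invariant, tend to $2$ along a generic ray, and have at most simple poles, which lie on the $W$-translates of the line $x=-1$. So it suffices to compare residues on this line. There $y+z=1$, and hence
\[
(y-k_s)(z-k_s)=(y+k_s-1)(z+k_s-1)=xy+yz+zx+1+\kappa=-h(z).
\]
Also $\ell(x-y)\ell(x-z)=-h(z)/((y+1)(z+1))$ by \eqref{eq:conic}, and $yz=(y-1)(z-1)$. Therefore
\[
\Res_{x=-1}A_\nu=\frac{\prod_{t\in\{1,y,z\}}(t^2-(k_s-1)^2)}{(y^2-1)(z^2-1)},\qquad
\Res_{x=-1}V_\nu=\frac{-\kappa\,h(z)^2}{(y^2-1)(z^2-1)} .
\]
These are the negatives of the residues of the right hand sides, as required.
\end{proof}

\subsection{Elementary spherical function}

\begin{thm}\label{thm:eigen}
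The function
\begin{equation}\label{eq:phi}
\phi_\lambda=\frac1M\sum_{\nu\in P}A_\nu(\lambda)F_{\lambda+\nu}
\end{equation}
is analytic in $(\lambda,k,H)$ for $\lambda\in\fa_{\mathbb C}^*$ and $H\in\fa$, and is $W$-invariant in $\lambda$ and in $H$. It satisfies the estimate of Lemma~\ref{lem:HO}~(1), and
\[
L_2\phi_\lambda=\langle\lambda,\lambda\rangle\phi_\lambda,\qquad\phi_\lambda(0)=1 .
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:hol} and $M(0)=8$, only the differential equation needs a proof. We have $\Delta M=4M-8$ and $\Delta\log M=\sum_{\beta\in\Ss^+}\cosh^{-2}(\beta/2)$. It follows that
\[
M^2\circ L_2\circ M^{-1}=2M\circ L-L\circ M+8M-16 .
\]
So \eqref{eq:pieri} gives $M^2(L_2-\langle\lambda,\lambda\rangle)\phi_\lambda=\sum_{\gamma\in P+P}Z_\gamma(\lambda)F_{\lambda+\gamma}$, where
\[
Z_\gamma=\sum_{\substack{\nu_1,\nu_2\in P\\ \nu_1+\nu_2=\gamma}}
\bigl(2\langle\lambda,\nu_1-\nu_2\rangle+2\|\nu_1\|^2-\|\gamma\|^2+8\bigr)A_{\nu_1}(\lambda)V_{\nu_2}(\lambda+\nu_1)-16A_\gamma(\lambda)
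\]
and $A_\gamma=0$ for $\gamma\notin P$. We show that every $Z_\gamma$ vanishes. In the notation \eqref{eq:xyz}, it is enough to consider $\gamma=2\nu$, $\nu-\beta$, $\nu$, and $0$. For $\gamma=2\nu$ the factor in parentheses is zero.

\smallskip
\emph{The case $\gamma=\nu-\beta$.} The pairs are $(\nu,-\beta)$ and $(-\beta,\nu)$. The two terms have the common factor
\[
4S(x+1)S(x+2)\tilde S(x)\,S(1-y)S(2-y)\tilde S(-y)\,\ell(x-y)\ell(x-y+3)\ell(x-z)\ell(z-y).
\]
The remaining factors are $(1-z)\tilde S(-z)S(z-1)=((k_s-1)^2-z^2)/z$ and the same expression at $-z$. Their sum is zero.

\smallskip
\emph{The case $\gamma=\nu$.} The pairs are $(\nu,0)$, $(0,\nu)$, $(-\beta,-\beta')$, and $(-\beta',-\beta)$. The factors in parentheses are $4(x+3)$, $4(1-x)$, $4(z-y+3)$, and $4(y-z+3)$. We have
\begin{align*}
A_{-\beta}(\lambda)&=S(1-y)\tilde S(-y)\tilde S(x)\tilde S(z)\,\ell(x-y)\ell(z-y),\\
V_{-\beta'}(\lambda-\beta)&=S(-z)S(-z-1)S(x+1)S(y-2)\,\ell(x-z)\ell(y-z-3).
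\end{align*}
By Lemma~\ref{lem:zero} and \eqref{eq:conic} we get
\begin{equation}\label{eq:five}
\frac{Z_\nu}{4A_\nu}=2(x+1)+T_1+T_2+Y(y,z)+Y(z,y),
\end{equation}
where
\begin{gather*}
T_1=-\frac{2\kappa\,(yz-h(x+2))^2}{(x+1)y(y-2)z(z-2)},\qquad
T_2=-\frac{2h(-x)h(y)h(z)}{(x+1)(y^2-1)(z^2-1)},\\
Y(y,z)=\frac{h(z-y+2)h(y-1)h(z)}{(z-y)(y-1)(y-2)z(z+1)} .
\end{gather*}
Fix a generic $z$, put $x=-y-z$, and regard \eqref{eq:five} as a function of $y$. It is symmetric in $y$ and $z$, so it has no pole at $y=z$. Each of the other poles is simple and occurs in exactly two terms, with opposite residues:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
y&\text{terms}&\text{residue of the first term}\\\hline
0&T_1,\ Y(z,y)&-\kappa\,h(z-1)^2/\bigl(z(z-1)(z-2)\bigr)\\
2&T_1,\ Y(y,z)&\kappa\,h(z)^2/\bigl(z(z+1)(z-2)\bigr)\\
1&T_2,\ Y(y,z)&-\kappa\,h(z)h(z+1)/\bigl(z(z^2-1)\bigr)\\
-1&T_2,\ Y(z,y)&-h(2)h(z-1)h(z)/\bigl((z-2)(z^2-1)\bigr)\\
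1-z&T_1,\ T_2&2\kappa\,h(z)^2/\bigl(z(z-2)(z^2-1)\bigr)
\end{array}
\]
By the symmetry again, \eqref{eq:five} is a polynomial in $(y,z)$. Along a generic ray we have
\[
T_1=o(1),\qquad T_2=-2x+\frac{2x}y+\frac{2x}z+o(1),\qquad Y(y,z)=z-y+1+\frac{2y}z+o(1).
\]
Thus \eqref{eq:five} tends to $0$, and $Z_\nu=0$.

\smallskip
\emph{The case $\gamma=0$.} We now know that $M^2(L_2-\langle\lambda,\lambda\rangle)\phi_\lambda=Z_0(\lambda)F_\lambda$. Evaluation at $H=0$ shows that the rational function
\[
\tfrac18Z_0=\sum_{\nu\in\Ss}(\lambda_\nu+2)A_\nu(\lambda)V_{-\nu}(\lambda+\nu)+A_0(V_0-2)
\]
is entire. Along a generic ray the last term tends to $0$, and
\[
A_\nu(\lambda)V_{-\nu}(\lambda+\nu)=1-\frac1x+\frac1y+\frac1z+O(\|\lambda\|^{-2}).
\]
So the summand for $\nu$ is $x+1+x/y+x/z+o(1)$. The sum over the six short roots is $0+6-6+o(1)$. Hence $Z_0=0$.
\end{proof}

\subsection{Harish-Chandra $c$-function for $AG_2$}
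Put
\[
c_s(t)=\frac{(t+k_s-1)\Ga(t)}{\Ga(t+k_s+1)},\qquad c_l(t)=\frac{\Ga(t)}{\Ga(t+k_l)} ,
\]
and let $c_\alpha$ stand for $c_s$ or $c_l$ according to the length of $\alpha$. Define
\[
c(\lambda)=c_0(\lambda)r_\theta(\lambda)=\frac1N\prod_{\alpha\in\varSigma^+}c_\alpha(\lambda_\alpha).
\]
The functions $m(\lambda)=(c(\lambda)c(-\lambda))^{-1}$ and $m_0(\lambda)=(c_0(\lambda)c_0(-\lambda))^{-1}$ are $W$-invariant.

\begin{thm}\label{thm:c}
The following identities of meromorphic functions of $\lambda$ hold on $\fa_+$:
\begin{align}
\phi_\lambda&=\sum_{w\in W}c(w\lambda)\Psi_{w\lambda},\label{eq:HC}\\
MF_\lambda&=\sum_{\nu\in P}B_\nu(\lambda)\phi_{\lambda+\nu},\label{eq:back}\\
M\frac{\Psi_\lambda}{c(-\lambda)}&=\sum_{\nu\in P}B_{-\nu}(\lambda+\nu)\frac{\Phi_{\lambda+\nu}}{c_0(-\lambda-\nu)} .\label{eq:dual}
\end{align}
\end{thm}

\begin{proof}
Let $\lambda$ be generic. Expand each $F_{\lambda+\nu}$ in \eqref{eq:phi} and collect the terms whose exponents lie in the same coset $w\lambda-\rho+Q$. These cosets are distinct, so each of the twelve partial sums is an eigenfunction of $L_2$. Since $M=e^\theta(1+\cdots)$, the sum for $w=1$ has the leading coefficient $A_\theta(\lambda)c_0(\lambda+\theta)=c(\lambda)$. Hence
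\begin{equation}\label{eq:ser}
Mc(\lambda)\Psi_\lambda=\sum_{\nu\in P}A_\nu(\lambda)c_0(\lambda+\nu)\Phi_{\lambda+\nu}.
\end{equation}
The other partial sums are obtained by replacing $\lambda$ with $w\lambda$. This proves \eqref{eq:HC}.

Let $\mathcal S_\lambda$ be the union of the spaces $\delta_k^{-1/2}e^{\lambda+\gamma}\,\mathbb C[[e^{-\alpha_1},e^{-\alpha_2}]]$ over $\gamma\in Q$. Pair $\varphi\in\mathcal S_\lambda$ with $\psi\in\mathcal S_{-\lambda}$ by taking the constant term of $\varphi\psi\delta_k$. The operators $L_b$ and $M$ are symmetric for this pairing. The eigenvalues $\langle\lambda+\gamma,\lambda+\gamma\rangle$ are distinct, so $\{\Psi_{\lambda+\gamma}\}$ and $\{\Psi_{-\lambda-\gamma}\}$ are dual formal bases. The same holds for $\Phi$. Thus the coefficient of $\Psi_{\lambda+\gamma}$ in $M\Phi_\lambda$ equals the coefficient of $\Phi_{-\lambda}$ in $M\Psi_{-\lambda-\gamma}$. By \eqref{eq:ser} we obtain
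\[
Mc_0(\lambda)\Phi_\lambda=\sum_{\nu\in P}B'_\nu(\lambda)c(\lambda+\nu)\Psi_{\lambda+\nu},\qquad
B'_\nu(\lambda)=A_\nu(-\lambda-\nu)\frac{m(\lambda+\nu)}{m_0(\lambda)} .
\]
Clearly $B'_{w\nu}(w\lambda)=B'_\nu(\lambda)$. The leading terms give $B'_\theta=c_0(\lambda)/c(\lambda+\theta)=B_\theta$, so $B'_\nu=B_\nu$ for $\nu\ne0$. Summing over $W\lambda$ we get $MF_\lambda=\sum B'_\nu\phi_{\lambda+\nu}$, and evaluation at $H=0$ gives $B'_0=B_0$. This proves \eqref{eq:back}. It also shows that $B_{-\nu}(\lambda+\nu)=A_\nu(\lambda)m(\lambda)/m_0(\lambda+\nu)$, which turns \eqref{eq:ser} into \eqref{eq:dual}.
\end{proof}

\subsection{Spherical transform}
For $f\in C_c^\infty(\fa)^W$, $g\in\PW$, and $H\in\fa_+$, define
\[
f^\wedge(\lambda)=\int_{\fa_+}f\phi_\lambda\,\delta_k\,dH,\qquad
g^\vee(H)=\int_{\eta+\ii\fa^*}g(\lambda)\Psi_\lambda(H)c(-\lambda)^{-1}d\lambda .
\]

We first describe the spectra that will appear. The one-dimensional ones are
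\[
\xi_s(t)=\tfrac12(k_s-1)\theta+\tfrac12\ii\,t\alpha_2,\qquad
\xi_l(t)=\tfrac12k_l\alpha_2+\tfrac12\ii\,t\theta\qquad(t>0),
\]
with the densities
\begin{align*}
p_s(t)&=\frac{N^2\,\Ga(2k_s)}{2\Ga(k_s)\Ga(1-k_s)}
\Bigl|c_l(\ii t)\prod_\pm c_l\Bigl(\frac{\ii t\pm(1-k_s)}2\Bigr)c_s\Bigl(\frac{3\ii t\pm(1-k_s)}2\Bigr)\Bigr|^{-2},\\
p_l(t)&=\frac{N^2\,\Ga(2k_l)}{\Ga(k_l)\Ga(-k_l)}
\Bigl|c_s(\ii t)\prod_\pm c_l\Bigl(\frac{\ii t\pm k_l}2\Bigr)c_s\Bigl(\frac{\ii t\pm3k_l}2\Bigr)\Bigr|^{-2}.
\end{align*}
The discrete ones are the points with the coordinates $(u,v)$ given by
\[
\zeta_1=(k_s-1,\,k_l)=\rho-\theta,\qquad\zeta_2=(k_s-1,\,\tfrac23),
\]
with the masses
\begin{align*}
d_1&=\frac{N\,(1-2k_l)\Ga(2-3k_l)}{8\,\Ga(1-k_l)\Ga(2-5k_l)\Ga(4-9k_l)},\\
d_2&=\frac{N^2\,\Ga(2k_s+2)\Ga(3k_s+1)}{24(1-3k_s)\Ga(k_s+1)^2\Ga(-k_s)\Ga(-2k_s)}
\prod_{t\in\{\frac23,\,k_s\pm\frac13\}}\frac{\Ga(k_l+t)\Ga(k_l-t)}{\Ga(t)\Ga(-t)} .
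\end{align*}
Let $[\,\cdot\,]$ be $1$ if the enclosed condition holds and $0$ otherwise; in the latter case the term is omitted. Define a measure $\mu_k$ on $W\backslash\fa_{\mathbb C}^*$ by
\begin{equation}\label{eq:mu}
\begin{aligned}
\int g\,d\mu_k={}&\frac1{12}\int_{\ii\fa^*}g(\lambda)|c(\lambda)|^{-2}d\lambda\\
&+\frac{[k_s<1]}{4\pi}\int_0^\infty g(\xi_s(t))p_s(t)\,dt
+\frac{[k_l<0]}{4\pi}\int_0^\infty g(\xi_l(t))p_l(t)\,dt\\
&+[k_s+2k_l<1]\,d_1\,g(\zeta_1)+[k_s<-\tfrac13]\,d_2\,g(\zeta_2).
\end{aligned}
\end{equation}
In terms of $k_l$, the last four terms are present in the following ranges.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
&\xi_s&\xi_l&\zeta_1&\zeta_2\\\hline
\mathcal K_{\rm I}&(\frac16,\frac23)&\text{never}&(\frac16,\frac25)&(\frac16,\frac29)\\
\mathcal K_{\rm II}&(\frac13,\frac56)&(-\frac12,0)&\text{never}&(\frac79,\frac56)
\end{array}
\]
The measure $\mu_k$ is positive. For $d_2$, note that $\Ga(3k_s+1)$ and the three products $\Ga(t)\Ga(-t)$ are negative, and that the number of negative factors $\Ga(k_l\pm t)$ is two on $\mathcal K_{\rm I}$ and zero on $\mathcal K_{\rm II}$.

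\begin{prop}\label{prop:res}
The densities in \eqref{eq:mu} are bounded by polynomials. For $g\in\PW$ and $H\in\fa_+$ we have
\[
g^\vee(H)=\int g(\lambda)\phi_\lambda(H)\,d\mu_k(\lambda).
\]
\end{prop}

\begin{proof}
The poles of $c_s(-t)^{-1}$ lie in $\{k_s-1\}\cup(k_s+1+\mathbb N)$, and those of $c_l(-t)^{-1}$ lie in $k_l+\mathbb N$. They are simple. Both functions are regular at $t=0$, and they vanish there if $k_s\ne1$ and $k_l\ne0$, respectively. All contours below have real parts in $\Omega$, so the shifts are justified by \eqref{eq:est} and Stirling's formula.

\smallskip
\emph{Step 1. The first shift.} Move $\eta$ to $0$ along a ray in $-\fa_+^*$. By \eqref{eq:HC}, the integral over $\ii\fa^*$ gives the first term of \eqref{eq:mu}. If $k_s\ge1$ and $k_l\ge0$, no pole is met and we are done. Otherwise exactly one of the following cases occurs:
\begin{align*}
\text{(S)}\quad&k_s<1,\ k_l>\tfrac16;&&\text{put }\varSigma_*^+=\Ss^+,\ a=1-k_s\in(0,\tfrac32);\\
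\text{(L)}\quad&k_l<0,\ k_s>2;&&\text{put }\varSigma_*^+=\Sl^+,\ a=-k_l\in(0,\tfrac12).
\end{align*}
The ray then crosses the three singular lines $\lambda_\beta=-a$ ($\beta\in\varSigma_*^+$), at three different points. Let $\beta^\perp$ be the positive root orthogonal to $\beta$, and parametrize the line by
\[
\lambda(\beta,\tau)=-\tfrac a2\beta+\tfrac\tau2\beta^\perp,\qquad\tau=\lambda_{\beta^\perp}.
\]
The crossing point has a parameter $\tau_\beta<0$. In the coordinates $(\lambda_\beta,\tau)$ we have $d\lambda=\frac12(2\pi\ii)^{-2}d\lambda_\beta\,d\tau$. Hence the rest of $g^\vee$ is
\begin{equation}\label{eq:lines}
\sum_{\beta\in\varSigma_*^+}\frac1{4\pi\ii}\int_{\tau_\beta+\ii\mathbb R}g(\lambda(\beta,\tau))\,\Psi_{\lambda(\beta,\tau)}\,q_\beta(\tau)\,d\tau,
\end{equation}
where
\[
q_\beta(\tau)=-\Res_{\lambda_\beta=-a}c(-\lambda)^{-1}
=\frac N{\Ga(a)}\prod_{\gamma\in\varSigma^+\setminus\{\beta\}}c_\gamma\bigl(-\lambda(\beta,\tau)_\gamma\bigr)^{-1}.
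\]

\smallskip
\emph{Step 2. The second shift.} We move each $\tau_\beta$ to $0$. The end point $-\frac a2\beta$ lies in $\Omega$. Indeed, $-a\langle\beta,\gamma\rangle<3=\frac34\|\gamma\|^2$ for $\gamma\in\Ss^+$. Every other nonzero $\gamma\in Q_+$ has $\|\gamma\|\ge2\sqrt3$, and then $-a\langle\beta,\gamma\rangle<3\|\gamma\|\le\frac{\sqrt3}2\|\gamma\|^2$. By convexity the whole segment lies in $\Omega$. So only the poles of $q_\beta$ matter, and they are real.

Suppose that $\lambda_\gamma=-a$ at a point of the segment, for some $\gamma\in\varSigma_*^+\setminus\{\beta\}$. This point is orthogonal to $\gamma-\beta$, which is proportional to a positive root $\gamma'$. The zero of $c_{\gamma'}(-\lambda_{\gamma'})^{-1}$ then cancels the pole. Different $\gamma$ give different points, and none of them has $\tau=0$.

All other poles of the functions $c_\gamma(-t)^{-1}$ are positive. Along the segment, $\lambda_\gamma$ runs from a negative value to $-\frac a2\langle\beta,\gamma^\vee\rangle$. In case (L) it stays below $\frac14$ for long $\gamma$ and below $\frac34$ for short $\gamma$, while the positive poles exceed $\frac12$ and $1$, respectively. So no pole is met.

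In case (S), $\lambda_\gamma$ becomes positive only for
\[
(\beta,\gamma)=(\alpha_1,\alpha_2),\quad(\alpha_1,\alpha_1+\alpha_2),\quad(\alpha_1+\alpha_2,\alpha_1).
\]
We have $\lambda_\gamma=\frac12(\tau+a)$ for the first pair and $\lambda_\gamma=\frac12(3\tau+a)$ for the other two. Since $\frac a2<1$, the only poles that can be reached are $\lambda_\gamma=k_l$ for the first pair and $\lambda_\gamma=k_s+1$ for the others. They lie at
\[
\tau_1=k_s+2k_l-1,\qquad\tau_2=k_s+\tfrac13,
\]
and $\tau_j$ is reached if and only if $\tau_j\le0$. If $\tau_1\le0$, then $k_l\le\frac25$, so $\tau_1\ne\tau_2$. If $\tau_j=0$, the pole is cancelled by the zero of the factor $c_l(-\tau)^{-1}$. Thus each $q_\beta$ is regular on $\ii\mathbb R$. We pick up $-\frac12\Res_{\tau=\tau_j}$ of the integrand of \eqref{eq:lines} at the point $\zeta_1$ if $\tau_1<0$, and at the two points $\zeta_2$ and $s_2\zeta_2$ if $\tau_2<0$.

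\smallskip
\emph{Step 3. The integrals over $\ii\mathbb R$.} Assume first $a\ne1$. Then $a$ is not an integer, so none of the lines $\lambda_\beta=\pm a$ is a line $\sigma_\gamma$ or a polar line of $c$. The number $c_\beta(-a)$ equals $2\Ga(k_s)/\Ga(2k_s)$ in case (S) and $\Ga(k_l)/\Ga(2k_l)$ in case (L), and it is positive. Since $m$ is $W$-invariant, the function
\[
p(\tau)=-\Res_{\lambda_\beta=-a}m(\lambda)=q_\beta(\tau)/c(\lambda(\beta,\tau))
\]
is even and independent of $\beta$. Inserting the coordinates of $\lambda(\beta,\tau)$ we find that $p(\ii t)$ is $p_s(t)$ in case (S) and $p_l(t)$ in case (L). If $\beta$ is the simple root in $\varSigma_*^+$, then $p(\ii t)=\Ga(a)c_\beta(-a)^{-1}|q_\beta(\ii t)|^2$. So this density is bounded by a polynomial.

The $W$-orbit of $\lambda(\beta,\tau)$ consists of the six points $\lambda(\gamma,\pm\tau)$ ($\gamma\in\varSigma_*^+$) and their negatives. At the negatives $c$ vanishes, because $c_\gamma(a)=0$. For $\tau\in\ii\mathbb R\setminus\{0\}$, \eqref{eq:HC} therefore gives
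\begin{equation}\label{eq:six}
\sum_{\gamma\in\varSigma_*^+}\sum_\pm q_\gamma(\pm\tau)\Psi_{\lambda(\gamma,\pm\tau)}=p(\tau)\,\phi_{\lambda(\beta,\tau)} .
\end{equation}
With $p(\ii t)=p_s(t)$, both sides are continuous in $k$, so \eqref{eq:six} also holds for $a=1$. Thus \eqref{eq:lines} with $\tau_\beta=0$ gives the second or third term of \eqref{eq:mu}.

\smallskip
\emph{Step 4. The residue at $\zeta_1$.} Here $k\in\mathcal K_{\rm I}$ and $a=2-3k_l$. If $k_l$ is irrational, all $A_\nu$ are regular at $\zeta_1$. We have $A_0(\zeta_1)=0$ by Lemma~\ref{lem:zero}, and $A_\nu(\zeta_1)=0$ if $\langle\nu,\alpha_1\rangle<0$ or $\langle\nu,\alpha_2\rangle<0$. Only $\nu=\theta$ remains, so $A_\theta(\zeta_1)=8$. Since $F_\rho=1$,
\begin{equation}\label{eq:ground}
\phi_{\zeta_1}=8/M .
\end{equation}
By continuity this holds for all $k_l$. As $\zeta_1\in\Omega$, the uniqueness of the series solution gives $\Psi_{\zeta_1}=1/M=\frac18\phi_{\zeta_1}$.

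On the line $u=-a$ we have $d\tau=2\,dv$. With $t=a-3v$,
\begin{gather*}
q_{\alpha_1}=\frac N{\Ga(a)}\bigl(c_l(-v)\,c_l(a-v)\,c_l(a-2v)\,c_s(t)c_s(t+a)\bigr)^{-1},\\
c_s(t)c_s(t+a)=\frac{(t-a)\Ga(t+a)}{(t+1)\Ga(t+2-a)} .
\end{gather*}
At $v=k_l$ the function $c_l(-v)^{-1}$ has the residue $-1/\Ga(-k_l)$, and
\[
c_l(a-v)c_l(a-2v)=\frac{\Ga(2-5k_l)}{\Ga(a)},\qquad
c_s(t)c_s(t+a)=\frac{-k_l\,\Ga(4-9k_l)}{(1-2k_l)\Ga(a)} .
\]
Hence $-\frac12\Res_{\tau=\tau_1}q_{\alpha_1}=8d_1$, which gives the fourth term of \eqref{eq:mu}.

\smallskip
\emph{Step 5. The residues at $\zeta_2$ and $s_2\zeta_2$.} Here $-\frac12<k_s<-\frac13$. The coordinates $(\zeta_2)_\alpha$ are $k_s-1$, $k_s+1$, $2k_s$ on $\Ss^+$ and $\frac23$, $k_s\pm\frac13$ on $\Sl^+$. None of them is an integer. Also $\|\zeta_2\|^2=a^2+3\tau_2^2<3$, so $W\zeta_2$ meets no $\sigma_\gamma$ with $\|\gamma\|\ge2\sqrt3$. Therefore all factors in \eqref{eq:HC} are regular at $\zeta_2$.

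Since $c_s(1-k_s)=c_s(-1-k_s)=0$, we have $c(w\zeta_2)=0$ unless $w\alpha_1$ and $w(\alpha_1+\alpha_2)$ are both positive, that is, unless $w\in\{1,s_2\}$. Thus
\[
\phi_{\zeta_2}=c(\zeta_2)\Psi_{\zeta_2}+c(s_2\zeta_2)\Psi_{s_2\zeta_2},
\]
and the two contributions add up to $-\frac12(\Res_{\tau=\tau_2}p)\,g(\zeta_2)\phi_{\zeta_2}$. Put $m_s(t)=(c_s(t)c_s(-t))^{-1}$ and define $m_l$ in the same way. Then
\[
-\tfrac12\Res_{\tau=\tau_2}p=\frac{N^2}3\Bigl(\Res_{t=k_s-1}m_s\Bigr)\Bigl(\Res_{t=k_s+1}m_s\Bigr)
m_s(2k_s)\,m_l(\tfrac23)\,m_l(k_s-\tfrac13)\,m_l(k_s+\tfrac13).
\]
The three factors involving $m_s$ are, in this order,
\[
\frac{-\Ga(2k_s)}{2\Ga(k_s)\Ga(1-k_s)},\quad
\frac{\Ga(2k_s+2)}{4k_s\Ga(k_s+1)\Ga(-k_s-1)},\quad
\frac{\Ga(3k_s+1)\Ga(1-k_s)}{(1-3k_s)(1+k_s)\Ga(2k_s)\Ga(-2k_s)} .
\]
So the expression equals $d_2$, which gives the last term of \eqref{eq:mu}.
\end{proof}

We can now prove the main result.

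\begin{thm}\label{thm:main}
Let $k\in\mathcal K$. For every $R>0$ the spherical transform $f\mapsto f^\wedge$ is a bijection of $C_R^\infty(\fa)^W$ onto $\PW_R$. Its inverse is given by
\[
f(H)=\int f^\wedge(\lambda)\,\phi_\lambda(H)\,d\mu_k(\lambda)\qquad(H\in\fa),
\]
where $\phi_\lambda$ is the function \eqref{eq:phi} and $\mu_k$ is the measure \eqref{eq:mu}.
\end{thm}

\begin{proof}
Let $f\in C_R^\infty(\fa)^W$. By \eqref{eq:phi} and \eqref{eq:back},
\begin{equation}\label{eq:AB}
f^\wedge=\mathcal A\mathcal F_k(f/M),\qquad\mathcal Bf^\wedge=\mathcal F_k(Mf).
\end{equation}
In particular $f^\wedge\in\PW_R$ by Lemmas~\ref{lem:HO} and \ref{lem:hol}.

Let $g\in\PW_R$. By Proposition~\ref{prop:res} and the estimate in Theorem~\ref{thm:eigen}, $g^\vee$ extends to a smooth $W$-invariant function on $\fa$. For $H\in\fa_+$, replace $\eta$ by $\eta-t\langle H,\cdot\rangle$ in the definition of $g^\vee(H)$. By \eqref{eq:est} and Stirling's formula the integral is $O(e^{t\|H\|(R-\|H\|)})$ as $t\to\infty$. Hence $g^\vee\in C_R^\infty(\fa)^W$.

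Now insert \eqref{eq:dual} into the definition of $g^\vee$, and replace $\lambda$ by $\lambda-\nu$ in the term for $\nu$. Since $\eta$ lies deep in $-\fa_+^*$, each contour can be moved back to $\eta+\ii\fa^*$ without meeting a pole. We get $Mg^\vee=\mathcal J_k\mathcal Bg$ on $\fa_+$. By Lemma~\ref{lem:HO}~(3),
\begin{equation}\label{eq:key}
\mathcal F_k(Mg^\vee)=\mathcal Bg .
\end{equation}
For $g=f^\wedge$, \eqref{eq:AB} and \eqref{eq:key} give $\mathcal F_k(Mg^\vee)=\mathcal F_k(Mf)$. As $\mathcal F_k$ is injective, $(f^\wedge)^\vee=f$. Together with Proposition~\ref{prop:res}, this is the inversion formula.

For surjectivity it suffices to show that $g\mapsto g^\vee$ is injective, because $(g-(g^\vee)^\wedge)^\vee=0$. Suppose $g^\vee=0$. Then $(\langle\lambda,\lambda\rangle^ng)^\vee=L_2^ng^\vee=0$, so \eqref{eq:key} gives
\[
\sum_{\nu\in P}\langle\lambda+\nu,\lambda+\nu\rangle^nB_\nu(\lambda)g(\lambda+\nu)=0\qquad(n\in\mathbb N).
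\]
For generic $\lambda$ the seven numbers $\langle\lambda+\nu,\lambda+\nu\rangle$ are distinct. By the Vandermonde determinant, $B_\theta(\lambda)g(\lambda+\theta)=0$. Hence $g=0$.
\end{proof}

\begin{cor}\label{cor:main}
The spherical transform extends to a unitary isomorphism of $L^2(\fa_+,\delta_k\,dH)$ onto $L^2(\mu_k)$. Whenever $\zeta_j$ occurs in \eqref{eq:mu}, the function $\phi_{\zeta_j}$ is square integrable and $\|\phi_{\zeta_j}\|^2=1/d_j$. In particular, for $k_s=3k_l-1$ and $\frac16<k_l<\frac25$,
\[
\int_{\fa_+}\frac{\delta_k\,dH}{\prod_{\beta\in\Ss^+}\cosh^2(\beta/2)}
=\frac{8\,\Ga(1-k_l)\Ga(2-5k_l)\Ga(4-9k_l)}{N\,(1-2k_l)\Ga(2-3k_l)} .
\]
\end{cor}

\begin{proof}
On the support $X$ of $\mu_k$ we have $\bar\lambda\in W\lambda$, so $\phi_\lambda$ is real. Multiplying the inversion formula by $\bar f\delta_k$ and integrating, we see that the transform is an isometry.

The restriction of $\PW$ to $X$ is a subalgebra of $C_0(X)$. It is stable under conjugation, separates points, and has no common zero. So it is uniformly dense. Given $\psi\in C_c(X)$, choose $g_0\in\PW$ with no zero on the support of $\psi$, and $g_n\in\PW$ converging uniformly on $X$ to $\psi/g_0$. Then $g_ng_0\to\psi$ in $L^2(\mu_k)$. Thus the isometry has dense range.

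Pairing with $C_c^\infty(\fa)^W$ shows that the preimage of the characteristic function of the atom $\zeta_j$ is $d_j\phi_{\zeta_j}$. This gives the norms, and the last formula follows from \eqref{eq:ground}.
\end{proof}

\subsection{The small $K$-type $\pi_2$}
Let $G$ be the simply connected split real Lie group of type $G_2$, with restricted root system $\varSigma$. We use the notation of \cite{OS2}. Thus $\pi_1$ and $\pi_2$ are the nontrivial small $K$-types, and $\varUpsilon^\pi(\phi_\lambda^\pi)$ is the restriction to $\fa$ of the elementary $\pi$-spherical function. Let $k=(\frac12,\frac12)$ and $J=\prod_{\alpha\in\varSigma^+}\cosh\frac\alpha2$. Then $N=\pi/2$ and $\delta_{G/K}=64J\delta_k$. By \cite[\S2]{OS1}, $\varUpsilon^{\pi_1}(\phi_\lambda^{\pi_1})=J^{-1/2}F_\lambda$.

\begin{cor}\label{cor:group}
For $k=(\frac12,\frac12)$ we have
\[
\varUpsilon^{\pi_2}(\phi_\lambda^{\pi_2})=J^{-1/2}\phi_\lambda
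=\frac1M\sum_{\nu\in P}A_\nu(\lambda)\,\varUpsilon^{\pi_1}(\phi_{\lambda+\nu}^{\pi_1}).
\]
\end{cor}

\begin{proof}
The weights of $\pi_2$ on the compact torus of the subalgebra $\mathfrak{sl}(2,\mathbb R)$ attached to $\alpha$ are $\pm n_\alpha$, where $n_\alpha=\frac12$ for long $\alpha$ and $n_\alpha=\frac32$ for short $\alpha$ (\cite[\S3.2]{OS2}). Up to a positive factor and an additive constant, the $\pi_2$-radial part of the Casimir operator is
\[
\Delta+\sum_{\alpha\in\varSigma^+}\Bigl(\coth\alpha\;\partial_\alpha+\frac{n_\alpha^2\|\alpha\|^2}{4\cosh^2(\alpha/2)}\Bigr)
\]
(\cite[\S9.1.2]{War}, \cite[\S3]{OS1}). Conjugation by $\delta_{G/K}^{1/2}$ turns it, up to a constant, into
\[
\Delta+\sum_{\alpha\in\varSigma^+}\frac{\|\alpha\|^2}4\Bigl(\frac{1/4}{\sinh^2(\alpha/2)}+\frac{n_\alpha^2-1/4}{\cosh^2(\alpha/2)}\Bigr).
\]
This is $\Delta-U$ with $b=2$. So the Harish-Chandra series for $\pi_2$ is $\frac18J^{-1/2}\Psi_\lambda$. By \cite[Theorem~3.3]{OS2}, $c^{\pi_2}(\lambda)=8c(\lambda)$. The assertion now follows from \eqref{eq:HC} and \eqref{eq:phi}.
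\end{proof}

At this point only the first two terms of \eqref{eq:mu} are present, and
\[
p_s(t)=2^{-11}\pi\,(4t^2+1)(36t^2+1)\,t\tanh\pi t .
\]
With the constant $c_1$ of \cite{OS2}, the $\pi_2$-spherical transform of $f$ is $32c_1^{-1}(J^{1/2}f)^\wedge$. Hence Theorem~\ref{thm:main} and Corollary~\ref{cor:main} contain \cite[Theorem~3.5, Corollary~3.6]{OS2}, with the same constants.

\subsection{The range of the parameters}\label{subsec:rigid}
Finally let $k\in\mathbb R^2$ and $b\ne0$ be arbitrary, and put $\gamma_0=4\alpha_1+\alpha_2$. The line $\sigma_{\gamma_0}$ is parallel to no root hyperplane. So at its generic point the cosets $w\lambda+Q$ are distinct, and any product of nonzero meromorphic functions of the $\lambda_\alpha$ is finite and nonzero. Therefore a sum of the form \eqref{eq:HC} for $L_b$, with such a product as $c$-function, can be entire in $\lambda$ only if $E_{\gamma_0}$ has no pole along $\sigma_{\gamma_0}$.

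\begin{prop}\label{prop:rigid}
Suppose that $b\ne0$ and that $E_{\gamma_0}$ has no pole along $\sigma_{\gamma_0}$. Then either $b=2$ and $(k_s-\frac12)^2=9(k_l-\frac12)^2$, or $U=4b\sum_{\beta\in\Ss^+}\sinh^{-2}\beta$, which is a Heckman--Opdam potential of type $A_2$.
\end{prop}

\begin{proof}
Put $\epsilon_n=k_s(k_s-1)+(-1)^nb$. By \eqref{eq:U} we have $U_{n\alpha_1}=4n\epsilon_n$ and $U_{n\alpha_1+\alpha_2}=4\omega_n$, where
\[
\omega_0=\omega_3=3k_l(k_l-1),\qquad\omega_1=\omega_2=\epsilon_1,\qquad\omega_4=0 .
\]
The functions $e_n(u)=E_{n\alpha_1}$ satisfy $n(n-u)e_n=\sum_{j=1}^nj\epsilon_je_{n-j}$. On $\sigma_{\gamma_0}$, that is, for $4u+3v=7$, the coefficient on the left of \eqref{eq:rec} for $\gamma=\gamma_0-j\alpha_1$ equals $4j(j-(5-u))$. Multiply this equation by $e_j(5-u)$ and sum over $0\le j\le4$. The terms containing $E_{n\alpha_1+\alpha_2}$ cancel, and we are left with
\begin{equation}\label{eq:obs}
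\sum_{i+j+n=4}\omega_n\,e_i(u)\,e_j(5-u)=0 .
\end{equation}
For $n\ge1$ the recursion gives, as $u\to\infty$,
\[
e_n(u)=-\frac{\epsilon_n}u+\frac1{u^2}\Bigl(-n\epsilon_n+\frac12\sum_{0<j<n}\epsilon_j\epsilon_{n-j}\Bigr)+O(u^{-3}).
\]
Hence $\sum_{i+j=n}e_i(u)e_j(5-u)=(5-2n)\epsilon_nu^{-2}+O(u^{-3})$. The coefficient of $u^{-2}$ in \eqref{eq:obs} is then $2b(\epsilon_1-3\omega_0)$, so $\epsilon_1=9k_l(k_l-1)$. Given this, the residue of \eqref{eq:obs} at $u=2$ is
\[
\frac{\epsilon_1}{48}\Bigl((\epsilon_1^2-2\epsilon_2)(\epsilon_1^2-4\epsilon_1-6\epsilon_2+24)+\epsilon_1(4-\epsilon_1)(\epsilon_1^2-8\epsilon_2+12)\Bigr)=\epsilon_1b(b-2),
\]
the two summands coming from the poles of $e_i(u)$ and of $e_j(5-u)$. If $b=2$, the relation $\epsilon_1=9k_l(k_l-1)$ is the equation of the two lines. If $\epsilon_1=0$, then $k_s(k_s-1)=b$ and $k_l(k_l-1)=0$, and $U$ has the stated form.
\end{proof}

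\end{document}
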